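\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ws}{\omega^{*}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\begin{document}

\begin{center}
{\Large The Relation $\ws\rightarrow(Y)^{1}_{2}$ for ccc Spaces and for $P$-Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
ABSTRACT
\end{center}

Theorem. Let $Y$ be an infinite subspace of $\ws$. The relation $\ws\rightarrow(Y)^1_2$

(a) holds for $Y$ separable and submaximal if and only if $Y$ is countable and is the sum of a discrete space and a homogeneous space;

(b) holds for $Y$ separable and homogeneous if and only if $Y$ is countable and irresolvable;

(c) fails for ccc $Y$ if $|Y|>\cc$, if $Y$ is pseudocompact, or if $|Y|=\cc$ and $2^{\cc}<\cc^{+\omega}$;

(d) holds for every left-separated $P$-space $Y$;

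(e) holds, consistently with $2^{\cc}$ arbitrarily large, for every $P$-space $Y$ with $|Y|<2^{\cc}$.

\medskip
AMS Classification Numbers: Primary 54D40, 54G05, 03E02; Secondary 54A35, 54G10, 54D80

\bigskip
\S1. Introduction.

All spaces are Tychonoff, $\ws=\beta\omega\setminus\omega$, and $\cc=2^\omega$. A {\it coloring} is a function with values in $\{0,1\}$. The relation $X\rightarrow(Y)^1_2$ says that every coloring of $X$ is constant on some homeomorphic copy of $Y$. It passes from $Y$ to the subspaces of $Y$. Since it requires that $Y$ embed in $X$, we take $Y\subseteq\ws$ whenever convenient. An {\it embedding} is into $\ws$ unless another range is named, and $\overline E$ denotes closure in $\ws$.

A space is {\it crowded} if it is non-empty and has no isolated point, {\it resolvable} if it has two disjoint dense subsets, and {\it submaximal} if all its dense subsets are open. It is {\it ccc} if every disjoint family of open sets is countable, a {\it $P$-space} if its $G_\delta$-sets are open, and {\it left-separated} if it has a well-ordering whose initial segments are closed. We write $\pi Y$ for the $\pi$-weight of $Y$ and $\Delta Y$ for the least size of a non-empty open set.

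Our starting point is the following theorem of Comfort, Kato and Shelah~[3].

1.1. Theorem. The relation $\ws\rightarrow(Y)^1_2$ is false if $|Y|\geq2^{\cc}$, if $Y=\omega\cup\{p\}$ for some $p\in\ws$, or if $Y$ is infinite and countably compact. It is true for discrete spaces of size at most $\cc$, and for certain $P$-spaces with one non-isolated point.~~$\Box$

The authors of [3] ask for a description of all $Y$ satisfying the relation, and they pose several more specific questions. Dow~[6] continued their work and answered some of those questions. We have seen only the opening of [6], and we claim no priority for the answers to individual questions which appear below (3.2, 5.2, 5.4). Our aim is to obtain exact criteria and bounds for whole classes of spaces.

The principal result is part (a) of the abstract. The spaces $\omega\cup\{p\}$ are submaximal, and (a) decides the relation in ZFC for every separable submaximal space. In particular, a countable regular maximal space in the sense of van Douwen~[5] satisfies the relation exactly when it is homogeneous. Part (c) lowers the bound $2^{\cc}$ of 1.1 for ccc spaces and contains the statement on countably compact spaces. Part (d) contains both positive statements of 1.1. Part (e) shows that for arbitrary spaces the bound $2^{\cc}$ cannot be lowered in ZFC. We do not obtain a description of all $Y$, nor of all countable $Y$.

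We shall use the following known results.

1.2. Theorem. (a) ([9], [11]) The space $\ws$ has weight $\cc$, and disjoint cozero sets in it have disjoint closures. If $S\subseteq\ws$ is ccc, then $S$ and $\overline S$ are extremally disconnected and $\overline S=\beta S$. Thus $\overline V$ is open in $\overline S$ for each open $V\subseteq S$, and disjoint open subsets of $S$ have disjoint closures in $\ws$.

(b) (Frol\'{\i}k~[8]) The fixed points of an embedding of a compact extremally disconnected space into itself form a clopen set.

(c) ([4](9.2)) If $p$ is an ultrafilter on a set $I$ and $\phi:I\rightarrow I$ carries $p$ to $p$, then $\{i:\phi(i)=i\}\in p$.

(d) (Zelenyuk~[16]) Every countably infinite homogeneous regular space is homeomorphic to $\mathbb Z$ with some translation-invariant topology.

(e) (Zelenyuk~[15]; see [10](\S7.1)) Every finite subgroup of the semigroup $(\beta\mathbb Z,+)$ is trivial. Here $\mathbb Z$ is discrete, and $E\in q+p$ means that $\{n:E\in n+p\}\in q$.

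(f) (van Douwen; see [11]) Every $P$-space of weight at most $\cc$ embeds in $\ws$. Moreover ([3](4.4)), a $P$-space $Y$ satisfies $\ws\rightarrow(Y)^1_2$ if and only if $\{0,1\}^{\cc}\rightarrow(Y)^1_2$.

(g) (Bernstein) If $\kappa\geq\omega$, then for any family of at most $\kappa$ sets, each of size $\kappa$, some coloring is constant on none of them.~~$\Box$

In \S2 we show that an embedding of a ccc space is locally determined by a single value, and we deduce (c). Homogeneous spaces are treated in \S3, submaximal spaces in \S4, and $P$-spaces in \S5. What we have been unable to decide is stated in \S6.

\bigskip
\S2. $\ws\not\rightarrow(Y)^1_2$ for Large ccc Spaces $Y$.

The first lemma is an application of Frol\'{\i}k's method. It plays the role which [3](5.6) plays for $\omega\cup\{p\}$.

2.1. Lemma. Let $f$ and $g$ be embeddings of a ccc space $Y$. If $f(y)=g(y)$, then $f$ and $g$ agree on a neighborhood of $y$.

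Proof. By 1.2(a) we may extend $f$ and $g$ to embeddings of $L=\beta Y$, with ranges $F$ and $G$ say. The space $K=F\cup G$ is ccc, so $E=\overline{K\setminus F}$ is clopen in $K$. Since $E\subseteq G$ and $K\setminus E\subseteq F$, one of $F$ and $G$ is a neighborhood of $f(y)$ in $K$. By symmetry let it be $F$. Then $h=f^{-1}\circ g$ embeds a clopen neighborhood $V\subseteq L$ of $y$ into $L$, and $h(y)=y$.

Define $H:L\times\omega\rightarrow L\times\omega$ by $H(z,0)=(h(z),0)$ for $z\in V$, and $H(z,n)=(z,n+1)$ at all other points. The complement of $V\times\{0\}$ is mapped homeomorphically onto a clopen set missing $L\times\{0\}$. Hence $H$ extends to an embedding of the extremally disconnected space $\beta(L\times\omega)$ into itself. By 1.2(b), $h$ is the identity near $y$.~~$\Box$

2.2. Lemma. Let $Y$ be ccc, and let $S\subseteq Y$ have size $\kappa\geq\omega$. There is a family $\mathcal F$ of embeddings of open subsets of $S$ such that

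(i) for each embedding $f$ of $Y$ and each non-empty open $V\subseteq S$, some member of $\mathcal F$ agrees with $f$ on a non-empty open subset of $V$; and

(ii) $\mathcal F$ splits into blocks of size at most $\kappa$, with members of different blocks having disjoint ranges.

Proof. Among the maps $f|V$, with $f$ and $V$ as in (i), take a maximal family $\mathcal F$ with pairwise disjoint graphs. Maximality and 2.1 give (i). Since the graphs are disjoint, each point of $\ws$ lies in the ranges of at most $\kappa$ members. Join two members if their ranges meet. Each member is joined to at most $\kappa$ others, and the components of this graph serve as blocks.~~$\Box$

2.3. Theorem. If a ccc space $Y$ has a crowded subspace $S$ with $\pi S\leq\Delta S$, then $\ws\not\rightarrow(Y)^1_2$.

Proof. Passing to an open subset of $S$, we assume $|S|=\Delta S=\kappa$. Let $\mathcal V$ be a $\pi$-base for $S$ of size at most $\kappa$, and take $\mathcal F$ from 2.2. For each block apply 1.2(g) to the sets $g[V]$, where $g$ is in the block, $V\in\mathcal V$ and $V\subseteq\dom g$. By (ii) the resulting colorings combine to one coloring of $\ws$. By (i) every copy of $Y$ contains one of the sets $g[V]$.~~$\Box$

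2.4. Corollary. The relation $\ws\rightarrow(Y)^1_2$ fails for a ccc space $Y$ in each of these cases:

(a) $|Y|>\cc$;

(b) $Y$ is crowded and $\pi Y=\omega$;

(c) $Y$ is infinite and pseudocompact.

Proof. Let $Y\subseteq\ws$. For (a), the union of all open subsets of $Y$ of size at most $\cc$ has size at most $\cc$, since $Y$ has weight at most $\cc$. Its complement $S$ satisfies $\pi S\leq\cc<\Delta S$. For (b), take $S=Y$.

(c) If $Y$ has infinitely many isolated points, they have a limit point. Then $Y$ contains some $\omega\cup\{p\}$ and 1.1 applies. Otherwise we may assume that $Y$ is crowded. Let $U\subseteq Y$ be non-empty and clopen, and choose disjoint clopen sets $N_n\subseteq\ws$ $(n<\omega)$ meeting $U$. For each infinite $a\subseteq\omega$ the family $\{N_n\cap U:n\in a\}$ accumulates at a point of $U$. By 1.2(a), almost disjoint sets $a$ give different points. Hence $\Delta Y\geq\cc\geq\pi Y$.~~$\Box$

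An infinite countably compact space has an infinite separable closed subspace, to which 2.4(c) applies.

To reach all ccc spaces of size $\cc$ we step Bernstein's argument up through successor cardinals, as is customary for the Cantor set (cf.~[14]). We state the lemma in a form which also serves in \S5.

2.5. Lemma. Assume $2^{\cc}<\cc^{+\omega}$. Let $\theta\geq\omega$ satisfy $\cc^\theta=\cc$, and let $|Y|=\cc$. Suppose that to each function $s\subseteq Y\times\ws$ with $|s|\leq\theta$ there is assigned a family $\Phi(s)$ of at most $\cc$ partial functions from $Y$ to $\ws$, with this property: for each embedding $f$ of $Y$ and each $S\subseteq Y$ there are $S_0\subseteq S$ with $|S_0|\leq\theta$ and $g\in\Phi(f|S_0)$ such that $f|S\subseteq g\subseteq f$. Then $\ws\not\rightarrow(Y)^1_2$.

Proof. We have ${\rm cf}(\cc)>\theta$, and $(\cc^{+n})^\theta=\cc^{+n}$ for $n<\omega$. We show by induction on $n$ that every $X\subseteq\ws$ with $|X|\leq\cc^{+n}$ has a coloring which is non-constant on each trace $f[Y]\cap X$ of size $\cc$, where $f$ ranges over the embeddings of $Y$.

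Let $n=0$. Taking $S=f^{-1}[X]$, we see that each trace is $X\cap\ran g$ for some $g\in\Phi(s)$ with $s\subseteq Y\times X$. So there are at most $\cc$ traces, and 1.2(g) applies.

Now let $|X|=\cc^{+(n+1)}$. Call $N\subseteq\ws$ {\it saturated} if $\ran g\subseteq N$ whenever $g\in\Phi(s)$ and $\ran s\subseteq N$. Closing off in $\theta^+$ steps, we can enlarge any set of size $\cc^{+n}$ to a saturated set of that size. So $X$ is covered by an increasing sequence $\langle N_\xi:\xi<\cc^{+(n+1)}\rangle$ of such sets. Color each layer $X\cap N_\xi\setminus\bigcup_{\eta<\xi}N_\eta$ by the inductive hypothesis.

A copy $f[Y]$ meets at most $\theta$ layers. Otherwise let $f[S]$ consist of one point from each of the first $\theta^+$ layers which it meets. Then $f[S_0]\subseteq N_\xi$, where $\xi$ is the index of one of those layers, and saturation gives $f[S]\subseteq N_\xi$, which is absurd. Hence a trace of size $\cc$ meets some layer in $\cc$ points, and receives both colors there.~~$\Box$

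2.6. Theorem. If $2^{\cc}<\cc^{+\omega}$, then $\ws\not\rightarrow(Y)^1_2$ for every ccc space $Y$ with $|Y|\geq\cc$.

Proof. By 2.4(a) we may assume $Y\subseteq\ws$ and $|Y|=\cc$. Each clopen subset of $Y$ is the closure in $Y$ of a countable union of basic sets, so there are at most $\cc$ of them. For each pair $(y,x)$ fix, if possible, an embedding $e_{y,x}$ of $Y$ sending $y$ to $x$. For any embedding $f$ of $Y$, the set $V_y(f)$ on which $f$ agrees with $e_{y,f(y)}$ is a clopen neighborhood of $y$, by 2.1.

For countable $s$ let $\Phi(s)$ consist of the restrictions of embeddings $f\supseteq s$ to the sets ${\rm cl}_Y\bigcup_{y\in\dom s}V_y(f)$. Such a restriction is determined by $s$ and the sequence of the sets $V_y(f)$, so $|\Phi(s)|\leq\cc$. Given $f$ and $S$, the ccc provides a countable $S_0\subseteq S$ with $\bigcup_{y\in S_0}V_y(f)$ dense in $\bigcup_{y\in S}V_y(f)$. Thus 2.5 applies with $\theta=\omega$.~~$\Box$

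In particular, under GCH every ccc space satisfying the relation is countable.

\bigskip
\S3. The Relation $\ws\rightarrow(Y)^1_2$ for $Y$ Homogeneous.

3.1. Theorem. For an infinite, separable, homogeneous $Y\subseteq\ws$, these conditions are equivalent.

(a) $\ws\rightarrow(Y)^1_2$;

(b) $Y$ is countable and irresolvable;

(c) $Y\rightarrow(Y)^1_2$.

Proof. All three hold if $Y$ is discrete, so let $Y$ be crowded.

(a) $\Rightarrow$ (b). Call $f[U]$ a {\it patch} if $f$ is an embedding of $Y$ and $U\subseteq Y$ is non-empty and open. Two patches meet in a set which is open in each. Indeed, if $f(y)=g(y')$, take an autohomeomorphism $h$ of $Y$ with $h(y)=y'$. By 2.1, $f$ and $g\circ h$ agree near $y$.

Suppose $Y$ is resolvable. Take a maximal disjoint family of patches, and color each member so that both colors are dense in it. Every copy of $Y$ contains a non-empty open subset of some member, and so receives both colors.

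Hence $Y$ is irresolvable. A countable dense subset of $Y$ then has non-empty interior, so each copy of $Y$ contains a countable patch. Take a maximal disjoint family of countable patches. Give its union the color $0$ and the rest of $\ws$ the color $1$. Every copy of $Y$ meets the union, so a monochromatic copy lies inside it. That copy is a disjoint union of countable, relatively open sets. Being ccc, it is countable.

(b) $\Rightarrow$ (c). Given a coloring of $Y$, one color is not dense, so the other contains a non-empty open set $V$. Choose disjoint non-empty open sets $V_n\subseteq V$ $(n<\omega)$, and write $Y=\{y_n:n<\omega\}$. By homogeneity some clopen neighborhood $U_n$ of $y_n$ embeds in $V_n$. The restrictions of these embeddings to the clopen sets $U_n\setminus\bigcup_{m<n}U_m$ together embed $Y$ in $V$.

(c) $\Rightarrow$ (a) is immediate.~~$\Box$

3.2. Remark. Protasov~[12] constructed in ZFC a countable, crowded, homogeneous, regular maximal space $M$. Such a space is submaximal and extremally disconnected, hence irresolvable and embeddable in $\ws$ (see [5], [11]). So $\ws\rightarrow(M)^1_2$, and Questions 6.3 and 6.4 of [3] have negative answers. The space $C$ of [3](6.5) is dense in the absolute of the Cantor set, so it has countable $\pi$-weight, and $\ws\not\rightarrow(C)^1_2$ by 2.4(b). Both $M$ and $C$ satisfy the hypothesis of Question 6.6 of [3].

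\bigskip
\S4. The Relation $\ws\rightarrow(Y)^1_2$ for $Y$ Submaximal.

Subspaces of submaximal spaces are submaximal, and so is any space covered by open submaximal subspaces. We also need these standard facts (cf.~[5]).

4.1. Lemma. Let $M\subseteq\ws$ be countable and submaximal, and let $E\subseteq M$.

(a) If $E$ has empty interior in $M$, then $E$ is closed and discrete in $M$.

(b) If $z\in M$ is a limit point of $E$, then $E\cup\{z\}$ is a neighborhood of $z$ in $M$. In particular, a crowded subset of $M$ is open.

Proof. (a) Every subset of $E$ has dense, hence open, complement.

(b) Otherwise $z$ is a limit point of both $E$ and $M\setminus E$. By (a) it lies in the closures of their interiors, contrary to 1.2(a).~~$\Box$

From here through Theorem 4.8 we fix a countable, crowded, submaximal $Y\subseteq\ws$ and a point $y_0\in Y$ such that
\[
\mbox{no neighborhood of $y_0$ embeds in $Y\setminus\{y_0\}$.}\tag{$*$}
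\]
We shall color $\ws$ so that no copy of a neighborhood of $y_0$ is monochromatic.

4.2. Definition. A {\it chart at} $x\in\ws$ is an embedding $f$ of an open neighborhood of $y_0$ with $f(y_0)=x$. Its {\it punctured range} is $\ran f\setminus\{x\}$. Let $A$ be the set of points at which there is a chart. By 2.1 and 4.1(b), the punctured ranges of the charts at $x\in A$ generate an ultrafilter $u(x)$ on the set $\ws$. For $E\subseteq\ws$ put
\[
E^+=\{x\in A:E\in u(x)\}.
\]
A {\it sheet} is a non-empty countable $M\subseteq\ws$ which is covered by relatively open sets homeomorphic to open subsets of $Y\setminus\{y_0\}$.

Sheets are crowded and submaximal. Punctured ranges of charts are sheets, as are non-empty open subsets of sheets.

4.3. Lemma. (a) The ultrafilter $u(x)$ converges to $x$ and has no discrete member. In particular $E^+\subseteq\overline E$.

(b) If $g$ is an embedding of $S\subseteq\ws$, and $E\subseteq S$, then $g[S\cap E^+]\subseteq g[E]^+$.

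(c) If $M$ is a sheet, then $M\cap M^+=\emptyset$.

(d) If $V$ is open in a sheet $M$, then $M^+\cap\overline V\subseteq V^+$.

Proof. Part (a) holds because charts are continuous and punctured ranges are crowded. For (b), compose charts with $g$. Part (c) follows from $(*)$.

(d) Let $x\in M^+\cap\overline V$. Since $\overline V$ is open in $\overline M$, we have $M\cap\overline V\in u(x)$. The set $(M\cap\overline V)\setminus V$ is discrete by 4.1(a), so $V\in u(x)$.~~$\Box$

The next two lemmas remove the two possible obstacles to the coloring: conflicting demands on one sheet, and cycles of sheets.

4.4. Lemma. If $D\subseteq A$ is a finite union of countable discrete sets, then there are pairwise disjoint sets $E_d\in u(d)$ $(d\in D)$.

Proof. We claim first that if $D'\subseteq A$ is countable and discrete and $x\in A\setminus D'$, then some member of $u(x)$ belongs to no $u(d)$ with $d\in D'$.

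Suppose not. Fix a chart $f$ at $x$. The points of $D'$ have pairwise disjoint neighborhoods, so there are charts $f_d$ at $d\in D'$ with disjoint ranges and with $\dom f_d\subseteq\dom f$. Let $\phi:\ws\rightarrow\ws$ be any function extending all the maps $f\circ f_d^{-1}$. It carries each $u(d)$ to $u(x)$. If $E\in u(x)$, the complement of $\phi^{-1}[E]$ belongs to no $u(d)$, and so not to $u(x)$. Thus $\phi$ carries $u(x)$ to itself. By 1.2(c) the set of fixed points of $\phi$ belongs to $u(x)$, hence to some $u(d)$. Then $u(d)=u(x)$, which is impossible since these ultrafilters have different limits.

By the claim, each $d\in D$ has a set $E'_d\in u(d)$ belonging to no other $u(d')$ with $d'\in D$. List $D$ in type at most $\omega$, and remove from each $E'_d$ its finitely many predecessors.~~$\Box$

4.5. Lemma. Let $k\geq1$, and let $M_0,\dots,M_k$ be sheets with $M_i\subseteq M_{i+1}^+$ for $i<k$. Then $M_0\cap M_k$ is discrete.

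Proof. Otherwise, by 4.1(a), $M_0\cap M_k$ contains a non-empty open subset $V$ of $M_k$. The set $K=\overline V$ is open in $\overline{M_k}$, and $\overline{M_k}$ contains every $M_i$. Put $N_0=V$ and $N_i=M_i\cap K$ for $0<i<k$, and read these indices modulo $k$. Then $N_i\subseteq N_{i+1}^+$ for all $i$. For $i<k-1$ this holds because $K$ is open in $\overline{M_k}$, and for $i=k-1$ it follows from 4.3(d). Consequently each $N_i$ is a sheet, and each is dense in $K$.

Let $x\in N_i$ and $x'\in N_j$ be distinct. Choose charts $f$ at $x$ and $f'$ at $x'$, with the same domain, whose punctured ranges $B\subseteq N_{i+1}$ and $B'\subseteq N_{j+1}$ have disjoint closures. By 4.1(b) and 1.2(a), $\overline B$ and $\overline{B'}$ are clopen in $K$, and $f'\circ f^{-1}$ extends to a homeomorphism between them. Exchanging the two sets gives an autohomeomorphism of $K$ taking $x$ to $x'$.

Choose one such map for each pair $x,x'$. These maps generate a countable group, and one orbit $Z$ of that group contains all the $N_i$. The space $Z$ is countably infinite and homogeneous. By 1.2(d) we may identify it with $\mathbb Z$ so that translations are homeomorphisms and $0\in N_0$. Regard $p=u(0)$ as an ultrafilter on $Z$. By 4.3(b) we have $Z\subseteq A$ and $u(n)=n+p$ for $n\in Z$. Thus for $E\subseteq Z$ and any ultrafilter $q$ on $Z$,
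\[
E\in q+p\quad\mbox{if and only if}\quad E^+\cap Z\in q.
\]
Define $p_1=p$ and $p_{j+1}=p_j+p$. We have $N_j\subseteq N_{j+1}^+$; also $E\subseteq E^+$ for open $E\subseteq Z$, and $E^+=\emptyset$ for discrete $E$. By induction, therefore, $p_j$ contains $N_j$, converges to $0$, and has no discrete member.

It follows that $p_{k+1}=p_1$. Otherwise these two ultrafilters contain disjoint subsets of $N_1$. By 4.1(a) they contain the interiors in $N_1$ of those subsets, so $0$ lies in the closures of two disjoint open subsets of $N_1$, contrary to 1.2(a).

Hence $\{p_1,\dots,p_k\}$ is a subgroup of $\beta\mathbb Z$, and 1.2(e) gives $p_1=p_2$. But $N_1\cap N_2\subseteq N_2^+\cap N_2=\emptyset$ by 4.3(c), a contradiction.~~$\Box$

Call $b\in Y\setminus\{y_0\}$ {\it tame} if there are an embedding $e$ of a neighborhood of $b$ and a chart $f$ at $e(b)$ such that $\ran e\subseteq(\ran f)^+$. The choice of $e$ and $f$ is immaterial, in the following sense.

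4.6. Lemma. Let $b$ be tame, let $e'$ be an embedding of a neighborhood of $b$, and let $f'$ be a chart at $e'(b)$. Then $e'[V]\subseteq(\ran f')^+$ for some neighborhood $V$ of $b$.

Proof. Let $e$ and $f$ witness that $b$ is tame, and put $U=\dom f\cap\dom f'$. There is an open $N\subseteq\ws$ with $f[U]=N\cap\ran f$. Restricting $e$ to $e^{-1}[N]$, we have $\ran e\subseteq f[U]^+\subseteq\overline{f[U]}$. By 1.2(a), $f'\circ f^{-1}$ extends to an embedding $g$ of $\overline{f[U]}$. By 4.3(b) the range of $g\circ e$ lies in $f'[U]^+$. Finally $g(e(b))=e'(b)$, so $g\circ e$ and $e'$ agree near $b$ by 2.1.~~$\Box$

Replacing $Y$ by an open neighborhood of $y_0$ does not affect $(*)$, $A$, $u$, or the tameness of the remaining points. So by 4.1(b) we may assume that either all points of $Y\setminus\{y_0\}$ are tame, or none is.

Call a coloring $c$ of a subset of $\ws$ {\it good} if $\{z:c(z)=1-c(x)\}\in u(x)$ for every $x\in A\cap\dom c$. Call $O\subseteq\ws$ {\it $u$-open} if $O\cap A\subseteq O^+$. The $u$-open sets are the analogue of the topology $\mathcal T(p)$ of [3](\S5).

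4.7. Lemma. Every non-empty $u$-open set $O$ contains the domain of a non-empty good coloring.

Proof. If $O\not\subseteq A$, color one point of $O\setminus A$. So let $O\subseteq A$. Each $u(x)$ has a countable member, so by closing off a single point we may assume that $O$ is countable.

Case 1. Every point of $Y\setminus\{y_0\}$ is tame.

For each sheet $M\subseteq O$ there is a sheet $M'\subseteq O$ with $M\subseteq(M')^+$. To see this, write $M=\{z_n:n<\omega\}$ and let $B_n\subseteq O$ be the punctured range of a chart at $z_n$. By 4.6, $z_n$ has a clopen neighborhood $W_n\subseteq\ws$ with $M\cap W_n\subseteq B_n^+$. Take
\[
M'=\bigcup_{n<\omega}\Big(B_n\cap W_n\setminus\bigcup_{m<n}W_m\Big).
\]
We thus obtain sheets $M_n\subseteq O$ $(n<\omega)$ with $M_n\subseteq M_{n+1}^+$. Put $R_n=M_n\setminus\bigcup_{m<n}M_m$. By 4.5, $M_n\setminus R_n$ is a finite union of discrete sets, so $R_n^+=M_n^+$. Hence $R_n\subseteq R_{n+1}^+$, and coloring $R_n$ by the parity of $n$ gives a good coloring.

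Case 2. No point of $Y\setminus\{y_0\}$ is tame.

We claim that $M\cap(M')^+$ is discrete for all sheets $M$ and $M'$. Otherwise it contains a non-empty open subset $V$ of $M$. Take $z\in V$ and a chart at $z$ with punctured range $B\subseteq M'$. By 4.1(b), $B$ is open in $M'$. Since $V\subseteq\overline{M'}$ and $\overline B$ is open in $\overline{M'}$, the set $V\cap\overline B$ is a neighborhood of $z$ in $M$. It lies in $B^+$ by 4.3(d). So a point of $Y\setminus\{y_0\}$ corresponding to $z$ in the definition of a sheet is tame. This contradiction proves the claim.

Write $O=\{x_n:n<\omega\}$, choose sheets $B_n\subseteq O$ with $x_n\in B_n^+$, and put
\[
C_n=B_n\setminus\bigcup_{m<n}(B_m\cup B_m^+),\qquad
D_n=(O\cap B_n^+)\setminus\bigcup_{m<n}B_m^+.
\]
The sets $D_n$ partition $O$, and $C_n\cap D_n=\emptyset$ by 4.3(c). If $x\in D_n$ and $m<n$, then $u(x)$ contains neither $B_m$ nor the discrete set $B_n\cap B_m^+$. Thus $D_n\subseteq C_n^+$.

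We color the sets $C_0,D_0,C_1,D_1,\dots$ in this order, never changing a color. When $C_n$ is reached, none of its points has been colored. The set $D$ of points of $D_n$ already colored lies in $\bigcup_{m<n}(B_m\cap B_n^+)$. By the claim and 4.4 there are disjoint sets $E_d\in u(d)$ $(d\in D)$, which we may take inside $C_n$. Give $E_d$ the color opposite to that of $d$, and give the rest of $C_n$ the color $0$.

For each $x\in D_n\setminus D$, one of the two color classes of $C_n$ now belongs to $u(x)$. Give $x$ the other color. After $\omega$ steps we have a good coloring of $O$.~~$\Box$

4.8. Theorem. If $(*)$ holds, then $\ws\not\rightarrow(Y)^1_2$.

Proof. By Zorn's lemma there is a maximal good coloring $c$. If $x\in(\dom c)^+\setminus\dom c$, then one color class belongs to $u(x)$, and we could extend $c$ by giving $x$ the other color. Hence $\ws\setminus\dom c$ is $u$-open. By 4.7 and maximality it is empty. Any embedding $f$ of $Y$ is a chart at $x=f(y_0)$, so $f[Y]\in u(x)$. Therefore $f[Y]$ contains both $x$ and a point of the opposite color.~~$\Box$

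We now drop the standing assumptions on $Y$.

4.9. Theorem. For an infinite, separable, submaximal $Y\subseteq\ws$, these conditions are equivalent.

(a) $\ws\rightarrow(Y)^1_2$;

(b) $Y$ is countable, and is the topological sum of a discrete space $D$ and a homogeneous space $H$ without isolated points (either may be empty);

(c) $Y\rightarrow(Y)^1_2$.

Proof. (a) $\Rightarrow$ (b). Let $D$ be the set of isolated points of $Y$. It is countable, and by 1.1 it is closed, since a limit point would give a copy of some $\omega\cup\{p\}$. So $H=Y\setminus D$ is clopen, and we may assume it is crowded. For $y,y'\in H$ write $y\sim y'$ if some homeomorphism between open subsets of $H$ takes $y$ to $y'$.

It suffices to show that $\sim$ has only one class. For then $H$, being zero-dimensional, is homogeneous, and it is countable by 3.1. Any two points of $H$ lie in a countable dense subset of $H$, and this subset is open. So we may assume that $H$ is countable.

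Let $y\in H$ and let $U\subseteq H$ be an open neighborhood of $y$. By 4.8, applied to $U$, some open neighborhood of $y$ embeds in $U\setminus\{y\}$. The range is open by 4.1(b). Thus $y$ is a limit point of its own class. By 4.1(b) again, every class is open.

Suppose $S_0$ and $S_1$ are distinct classes. Apply 2.2 to $H$ with $S=S_0\cup S_1$. For each block, list the non-empty sets $g[S_i\cap\dom g]$ ($g$ in the block, $i<2$) in type at most $\omega$, each carrying its label $i$. Two sets with different labels have discrete intersection. Otherwise, by 4.1, they would share a non-empty set open in both, and $S_0$ and $S_1$ would contain equivalent points.

Color each point of a listed set with the label of the first set in its list which contains it, and color the rest of $\ws$ arbitrarily. A set with label $i$ then has color $i$ except on a finite union of discrete sets, which is nowhere dense in it. By 2.2(i), for each embedding $f$ of $H$ and each $i<2$, the set $f[S_i]$ has a point of color $i$. This contradicts (a).

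(b) $\Rightarrow$ (c). This is clear if $H=\emptyset$. Otherwise $H$ is irresolvable, being submaximal, so $H\rightarrow(H)^1_2$ by 3.1. The proof of 3.1 shows that every non-empty open subset of $H$ contains a copy of $H$, and such a set also contains a copy of $D$. Using two disjoint open sets we embed $Y$ in $H$, and (c) follows.

(c) $\Rightarrow$ (a) is immediate.~~$\Box$

4.10. Remark. By induction, $Y\rightarrow(Y)^1_2$ implies the same relation for any finite number of colors. So for the spaces of 3.1 and 4.9, the relation $\ws\rightarrow(Y)^1_n$ does not depend on $n$ for $2\leq n<\omega$.

\bigskip
\S5. $\ws\rightarrow(Y)^1_2$ for $P$-Spaces $Y$.

5.1. Theorem. Every left-separated $P$-space $Y$ of weight at most $\cc$ satisfies $\ws\rightarrow(Y)^1_2$.

Proof. Since $Y$ is zero-dimensional, we may take $Y\subseteq Q=\{0,1\}^{\cc}$. Fix a left-separating well-order. From a clopen base of size at most $\cc$ choose for each $y$ a set $U_y$ whose least element is $y$. In particular $|Y|\leq\cc$, so $Q\times Q^Y$ is homeomorphic to $Q$. By 1.2(f) it is enough to consider a coloring of $Q\times Q^Y$. We may assume that every copy of $Q$ has a point of color $0$, since otherwise there is a copy of $Y$ of color $1$.

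For any choice of points $v_y\in Q$ $(y\in Y)$ define $f(z)=(z,\langle f_y(z):y\in Y\rangle)$, where $f_y(z)=v_y$ for $z\in U_y$ and $f_y(z)$ is the zero function otherwise. Each $f_y$ is continuous, so $f$ embeds $Y$ in $Q\times Q^Y$.

The point $f(z)$ depends only on the $v_y$ with $y\leq z$. When those with $y<z$ are fixed and $v_z$ varies, $f(z)$ runs through a copy of $Q$. So we can choose the $v_z$ recursively in such a way that every $f(z)$ has color $0$.~~$\Box$

5.2. Corollary. Every $P$-space $Y\subseteq\ws$ has a dense subspace satisfying the relation. If $|Y|\leq\omega_1$, then $Y$ itself satisfies it.

Proof. Every space has a dense left-separated subspace. Countable subsets of a $P$-space are closed, so a well-ordering of type at most $\omega_1$ is left-separating.~~$\Box$

If $2^{\cc}=\omega_2$, then by 1.1 a $P$-space satisfying the relation has size at most $\omega_1$. So the converse of 5.1 is consistent. We show next that the opposite extreme is consistent as well.

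Let GMA be Baumgartner's generalized Martin's axiom: if a partial order is countably closed and $\omega_1$-linked, and any two compatible elements have a greatest lower bound, then for any family of fewer than $2^{\omega_1}$ dense sets some filter meets them all. The theory ZFC + CH + GMA is consistent with $2^{\omega_1}$ arbitrarily large ([2](\S4); see also [13]). The partial order below is suggested by the one which Baldwin and Beaudoin~[1] use for the Cantor set.

5.3. Theorem. Assume CH + GMA. A $P$-space $Y\subseteq\ws$ satisfies $\ws\rightarrow(Y)^1_2$ if and only if $|Y|<2^{\cc}$.

Proof. Necessity is part of 1.1. Let $|Y|<2^{\cc}=2^{\omega_1}$. Give $Z=\omega_1^{\omega_1}$ the topology with basic sets $[s]=\{z:s\subseteq z\}$, for $s\in\omega_1^{<\omega_1}$. By CH this is a $P$-space of weight $\omega_1$, so it embeds in $\ws$ by 1.2(f). The characteristic functions of a clopen base embed the $P$-space $Y$ in $Z$. So we take $Y\subseteq Z$ and prove $Z\rightarrow(Y)^1_2$.

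Let $Z$ be colored. Either every basic set has $2^{\omega_1}$ points of color $0$, or there is a basic set all of whose basic subsets have $2^{\omega_1}$ points of color $1$. Each basic set is a copy of $Z$, so we may assume the former. By recursion choose pairwise disjoint dense sets $D_y\subseteq Z$ $(y\in Y)$, each of size $\omega_1$ and of color $0$.

Let $T$ be the set of $s\in\omega_1^{<\omega_1}$ of successor length. A condition is a pair $(f,h)$ of countable functions such that

(i) $\dom f\subseteq Y$, and $f(y)\in D_y$ for $y\in\dom f$;

(ii) $h\subseteq T\times T$, and $s\subseteq s'\Leftrightarrow h(s)\subseteq h(s')$ for $s,s'\in\dom h$;

(iii) $s\subseteq y\Leftrightarrow h(s)\subseteq f(y)$ for $s\in\dom h$ and $y\in\dom f$.

\noindent Order the conditions by extension. Coordinatewise unions give greatest lower bounds for compatible pairs and for countable chains. By CH and the theorem of Engelking and Kar\l owicz~[7], there are $\omega_1$ members of $\prod_{y\in Y}D_y$ such that every $f$ as in (i) is contained in one of them. Two conditions are compatible if they have the same $h$ and their first coordinates lie in the same member. So the order is $\omega_1$-linked.

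Any $y\in Y\setminus\dom f$ can be added to $\dom f$. Let $t=\bigcup\{h(s):s\in\dom h,\ s\subseteq y\}$, which is the union of a countable chain. Choose $\alpha<\omega_1$ such that no member of $\ran h$ extends $t^\frown\alpha$, and choose $f(y)\in D_y\cap[t^\frown\alpha]$. If $s\subseteq y$, then clearly $h(s)\subseteq f(y)$. Conversely, if $h(s)\subseteq f(y)$, then $h(s)\subseteq t$. As $h(s)$ has successor length, $h(s)\subseteq h(s')$ for some $s'\subseteq y$, and $s\subseteq y$ by (ii).

If $y\in\dom f$, the pair $(y|\beta,f(y)|\beta)$ can be added to $h$ for every sufficiently large successor $\beta<\omega_1$. It suffices that $\beta$ exceed the lengths of all sequences occurring in $h$, and that restriction to $\beta$ be one-to-one on $\dom f$ and on $\ran f$.

So for $y\in Y$ and $\alpha<\omega_1$, the conditions with $y\in\dom f$ and $h(y|\beta)=f(y)|\beta$ for some $\beta>\alpha$ are dense. A filter meeting all these sets yields a one-to-one map $F:Y\rightarrow Z$ whose values have color $0$. By (iii), for each $y\in Y$ there are cofinally many $\beta<\omega_1$ with
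\[
F\big[Y\cap[y|\beta]\big]=F[Y]\cap[F(y)|\beta].
\]
Hence $F$ is a homeomorphism onto its range.~~$\Box$

5.4. Remark. Suppose $2^{\omega_1}=\cc$ and $2^{\cc}<\cc^{+\omega}$. Then the relation fails for every $Y$ of weight $\omega_1$ and size $\cc$. Indeed, each subspace of $Y$ has a dense subset of size at most $\omega_1$. So 2.5 applies with $\theta=\omega_1$, where $\Phi(s)$ consists of the continuous extension of $s$ to ${\rm cl}_Y(\dom s)$, if there is one.

Now add $\omega_2$ Cohen reals to a model of GCH. In the extension $\cc=2^{\omega_1}=\omega_2$ and $2^{\cc}=\omega_3$. The ground model's $\{0,1\}^{\omega_1}$, topologized by initial segments, is a $P$-space of weight $\omega_1$ and size $\cc$. Together with 5.3 this shows that both forms of Question 6.2 of [3], for $|Y|<2^{\cc}$ and for $|Y|=\cc$, are independent of ZFC.

\bigskip
\S6. Questions.

Theorems 3.1 and 4.9 suggest a solution of the characterization problem for all countable spaces. We have been able neither to prove nor to refute it.

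6.1. Question. If $Y$ is countably infinite and $\ws\rightarrow(Y)^1_2$, must $Y\rightarrow(Y)^1_2$?~~$\Box$

The proof in \S4 does not extend as it stands. Without submaximality the sets $M\cap(M')^+$ of Lemma 4.7 need not be discrete when they are nowhere dense, and Lemma 4.4 then does not apply.

6.2. Question. Can the hypothesis $2^{\cc}<\cc^{+\omega}$ be removed from Theorem 2.6? Is it consistent that some uncountable ccc space satisfies the relation?~~$\Box$

6.3. Question. Does the relation fail for every infinite pseudocompact space?~~$\Box$

\newpage
\begin{center}
{\large List of References}
\end{center}

[1] Stewart Baldwin and Robert E. Beaudoin. Countable dense homogeneous spaces under Martin's axiom. Israel J. Math. 65 (1989), 153--164.

[2] James E. Baumgartner. Iterated forcing. In: Surveys in Set Theory, pp. 1--59. London Math. Soc. Lecture Note Series 87. Cambridge University Press. 1983.

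[3] W. W. Comfort, Akio Kato and Saharon Shelah. Topological partition relations of the form $\ws\rightarrow(Y)^1_2$. Annals New York Acad. Sci. 704 (1993), 70--79.

[4] W. W. Comfort and S. Negrepontis. The Theory of Ultrafilters. Springer-Verlag. 1974.

[5] Eric K. van Douwen. Applications of maximal topologies. Topology and Its Applications 51 (1993), 125--139.

[6] Alan Dow. More topological partition relations on $\beta\omega$. Author's version at \verb|webpages.charlotte.edu/~adow/toppart.pdf|.

[7] R. Engelking and M. Kar\l owicz. Some theorems of set theory and their topological consequences. Fund. Math. 57 (1965), 275--285.

[8] Zden\v{e}k Frol\'{\i}k. Fixed points of maps of extremally disconnected spaces and complete Boolean algebras. Bull. Acad. Polon. Sci. 16 (1968), 269--275.

[9] Leonard Gillman and Meyer Jerison. Rings of Continuous Functions. Van Nostrand. 1960.

[10] Neil Hindman and Dona Strauss. Algebra in the Stone-\v{C}ech Compactification. Second edition. De Gruyter. 2012.

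[11] Jan van Mill. An introduction to $\beta\omega$. In: Handbook of Set-theoretic Topology, pp. 503--567. North-Holland. 1984.

[12] I. V. Protasov. Maximal topologies on groups. Siberian Math. J. 39 (1998), 1184--1194.

[13] Franklin D. Tall. Some applications of a generalized Martin's axiom. Topology and Its Applications 57 (1994), 215--248.

[14] William Weiss. Partitioning topological spaces. In: Mathematics of Ramsey Theory, pp. 154--171. Springer-Verlag. 1990.

[15] Yevhen Zelenyuk. Finite groups in $\beta\mathbb N$ are trivial. Semigroup Forum 55 (1997), 131--132.

[16] Yevhen Zelenyuk. On group operations on homogeneous spaces. Proc. Amer. Math. Soc. 132 (2004), 1219--1222.

\end{document}
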